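\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title{Degree thresholds for cycle factors and an asymptotic El-Zahar theorem for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every large $n$-vertex digraph of minimum semi-degree at least $(n+t)/2+o(n)$ contains every spanning collection of vertex-disjoint, arbitrarily oriented cycles of which $t$ have odd length. This digraph analogue of the El-Zahar conjecture is asymptotically best possible for every choice of cycles, and it settles a conjecture and a question of Molla and Treglown. We also characterise the digraphs $H$ for which minimum total degree $(1+o(1))n$ forces an $H$-factor, and we asymptotically determine the minimum total degree threshold for a $C$-factor for every non-directed orientation $C$ of a cycle.
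\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minimum degree thresholds for $H$-factors}
We study degree conditions that force a digraph to split into cycles, or into copies of a fixed digraph $H$. Digraphs have no loops and at most one edge in each direction between two vertices; two opposite edges form a \emph{double edge}. An \emph{$H$-factor} in $G$ is a set of vertex-disjoint copies of $H$ covering $V(G)$. The \emph{minimum degree} $\delta(G)$ is the least value of $d^+(v)+d^-(v)$, and the \emph{minimum semi-degree} $\delta^0(G)$ is the least in- or outdegree. A \emph{cycle} is any orientation of an undirected cycle. We write $C_\ell$ for the directed cycle of length $\ell$ and $T_k$ for the transitive tournament on $k$ vertices.

For graphs, the minimum degree forcing a $K_r$-factor was found by Hajnal and Szemer\'edi~\cite{hs}, and K\"uhn and Osthus~\cite{ko} treated arbitrary $H$ up to an additive constant. For a digraph $H$, let $\alpha(H)$ be the infimum of all $\alpha$ such that every sufficiently large $n$-vertex digraph $G$ with $\delta(G)\ge\alpha n$ and $n$ divisible by $|H|$ has an $H$-factor. Two disjoint complete digraphs of nearly equal orders show that $\alpha(H)\ge1$ for connected $H$ with $|H|\ge2$. Czygrinow, DeBiasio, Kierstead and Molla~\cite{cdkm} showed that $\alpha(T_r)=2-2/r$. Molla and Treglown~\cite[Theorem~1.2]{mt} proved that $\alpha(H)\le1$ whenever $H$ has a homomorphism into a directed path.

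Our first result identifies all $H$ with $\alpha(H)\le 1$. The \emph{load} of a homomorphism $\phi:H\to R$ at $v\in V(R)$ is $|\phi^{-1}(v)|$. A \emph{fractional $H$-factor} of $R$ assigns weights $f(\phi)\ge0$ to these homomorphisms so that $\sum_\phi f(\phi)|\phi^{-1}(v)|=1$ for every $v$. For a non-empty tournament $K$, form $K^+$ by adding one vertex, the \emph{apex}, joined to every vertex of $K$ by a double edge.

\begin{theorem}\label{thm:char}
For a digraph $H$ on $h\ge2$ vertices, the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\alpha(H)\le1$.
\item $K^+$ has a fractional $H$-factor for every tournament $K$.
\item $H$ is acyclic, and $K^+$ has a fractional $H$-factor for every tournament $K$ with $|K|<2^{h-1}$.
\end{enumerate}
\end{theorem}

Condition (c) is a finite check. The theorem of Molla and Treglown is a special case: $K^+$ has a directed Hamilton cycle, and we can wind a directed path round this cycle and average over all rotations.

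Molla and Treglown also asked for the threshold for every cycle $C$. It was known that $\alpha(C_\ell)=3/2$ (see~\cite{wang,zw,molla}), and that $\alpha(C)=1$ if $C$ has equally many forward and backward edges~\cite{mt}. Using a theorem of DeBiasio and Treglown~\cite{dt}, Lo~\cite{lo} showed that $\alpha(C)\to1$ as $|C|\to\infty$ for non-directed $C$. We determine all the remaining values.

Let $\tau_k(C)$ be the least number of vertices whose deletion from $C$ leaves no directed path on $k+1$ vertices. Call $k\ge1$ \emph{critical} for $C$ if $(k+1)\tau_k(C)=|C|+1$.

\begin{theorem}\label{thm:total}
Let $C$ be a non-directed cycle of length $\ell$. If no integer is critical for $C$, then $\alpha(C)=1$. Otherwise $\alpha(C)=1+\frac1{k\ell}$, where $k$ is the least critical integer.
\end{theorem}

For the lower bound, let $k$ be critical. Join a complete digraph $Y$ on $\tau_k(C)n/\ell-1$ vertices by all double edges to a near-balanced blow-up of $T_k$ on $n-|Y|$ vertices. Each copy of $C$ uses at least $\tau_k(C)$ vertices of $Y$, so there is no $C$-factor. The minimum degree is
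\[
n+|Y|-\frac{n-|Y|}{k}-O(1)=\Big(1+\frac1{k\ell}\Big)n-O(1).
\]

For example, $\alpha(C)=1+1/\ell$ for odd $\ell$. If $\ell+1$ is prime then no integer is critical, so $\alpha(C)=1$ for every non-directed $C$. The $8$-cycle made of directed paths with five and three edges has $\tau_2=3$, so its threshold is $17/16$.

\subsection{Cycle tilings and the El-Zahar conjecture}
El-Zahar~\cite{ez} conjectured that a graph on $n=\ell_1+\dots+\ell_q$ vertices with minimum degree at least $\sum_i\lceil\ell_i/2\rceil$ contains disjoint cycles of lengths $\ell_1,\dots,\ell_q\ge3$. Abbasi~\cite{abbasi} proved this for large $n$. The degree bound equals $(n+t)/2$, where $t$ is the number of odd $\ell_i$.

For digraphs, Molla and Treglown~\cite[Theorem~1.7]{mt} showed that $\delta^0(G)\ge(n+q)/2+o(n)$ forces any $q$ disjoint cycles of total length $n$. This is asymptotically sharp when all the lengths are odd, but for a $C_4$-factor it requires semi-degree $5n/8+o(n)$. They conjectured that $n/2+o(n)$ suffices for $C_4$, and asked whether it suffices for every even cycle~\cite[Conjecture~7.1 and Question~7.2]{mt}. We confirm both.

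\begin{theorem}\label{thm:even}
Let $C$ be a cycle of even length and let $\eta>0$. If $n$ is sufficiently large and divisible by $|C|$, then every $n$-vertex digraph $G$ with $\delta^0(G)\ge(1/2+\eta)n$ has a $C$-factor.
\end{theorem}

From this we obtain the El-Zahar bound asymptotically for all lengths and orientations.

\begin{theorem}\label{thm:ez}
For every $\eta>0$ there is an $n_0$ with the following property. Let $D_1,\dots,D_q$ be cycles of total length $n\ge n_0$, exactly $t$ of which have odd length. Then every $n$-vertex digraph $G$ with
\[
\delta^0(G)\ge\frac{n+t}2+\eta n
\]
contains vertex-disjoint copies of $D_1,\dots,D_q$.
\end{theorem}

Up to the term $\eta n$, this is best possible for \emph{every} choice of $D_1,\dots,D_q$. Indeed, delete from the complete digraph all edges inside a set of $(n-t)/2+1$ vertices. The semi-degree is then $(n+t)/2-1$, while the union of the $D_i$ has independence number only $(n-t)/2$.

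\subsection*{Notation}
We write $x\to y$ if $xy$ is an edge, and $N^+(x)$, $N^-(x)$ for the out- and in-neighbourhoods of $x$. Let $e(x,y)\in\{0,1,2\}$ be the number of edges between $x$ and $y$. The two vertices are \emph{adjacent} if $e(x,y)>0$; in particular, $x$ is not adjacent to itself. An \emph{oriented graph} is a digraph without double edges.

The \emph{net length} of a cycle is the absolute difference between its numbers of forward and backward edges. A cycle has a homomorphism into $C_k$ whenever $k$ divides its net length. An oriented forest has a homomorphism into every $C_k$.

\subsection*{Organisation of the paper}
Section~\ref{sec:tools} reduces the factor problems to fractional ones. Theorems~\ref{thm:char} and~\ref{thm:total} are proved in Section~\ref{sec:total}, Theorem~\ref{thm:even} in Section~\ref{sec:even}, and Theorem~\ref{thm:ez} in Section~\ref{sec:ez}. Section~\ref{sec:open} discusses what remains open.

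\section{Useful results}\label{sec:tools}

\subsection{The diregularity lemma}
We use the following standard combination of the degree form of the diregularity lemma~\cite{as} with the counting lemma~\cite{ks}.

\begin{lemma}\label{lem:reg}
For all $h\in\mathbb N$ and $\xi>0$ there are $L,\rho>0$ such that every sufficiently large $n$-vertex digraph $G$ has the following structure. There are $r\le L$ disjoint sets $V_1,\dots,V_r$ of a common size $m$, covering all but at most $\xi n$ vertices, and a digraph $R$ on $[r]$, such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\delta(R)/r\ge\delta(G)/n-\xi$ and $\delta^0(R)/r\ge\delta^0(G)/n-\xi$;
\item if $F$ is an oriented graph with $|F|\le h$, $\phi:F\to R$ is a homomorphism, and $X_v\subseteq V_{\phi(v)}$ has size at least $\xi m$ for each $v\in V(F)$, then at least $\rho n^{|F|}$ embeddings of $F$ in $G$ map each $v$ into $X_v$.
\end{enumerate}
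\end{lemma}

Here $R$ is the reduced digraph. For (b), pass to disjoint subsets of the sets $X_v$. Since $F$ has no double edges, each of its edges then has its own regular pair, and the undirected counting lemma applies.

\subsection{The absorbing lemma}
Fix an $h$-vertex digraph $H$. Two vertices $x,x'$ of an $n$-vertex digraph $G$ are \emph{$\gamma$-linked} if there are at least $\gamma n^{h-1}$ sets $X$ of size $h-1$ such that both $X\cup\{x\}$ and $X\cup\{x'\}$ span a copy of $H$. The next lemma is due to Lo and Markstr\"om~\cite{lm}; see~\cite[Lemma~2.6]{mt} for the digraph form.

\begin{lemma}\label{lem:abs}
Let $\gamma>0$, let $n$ be sufficiently large, and suppose that any two vertices of $G$ are $\gamma$-linked. Then there is a set $M$ with $|M|\le(\gamma/2)^hn/4$ such that $G[M\cup W]$ has an $H$-factor whenever $W\subseteq V(G)\setminus M$, $h$ divides $|W|$, and $0\le|W|\le(\gamma/2)^{2h}hn/32$.
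\end{lemma}

\subsection{Fractional factors}
For $u:V(R)\to\mathbb R$ and a homomorphism $\phi:H\to R$, put $u(\phi):=\sum_{x\in V(H)}u(\phi(x))$. Call $u$ \emph{$H$-feasible} if $u(\phi)\ge0$ for all $\phi$. Farkas' lemma gives the following criterion. Duality of this kind is a familiar tool in tiling problems; see, for example,~\cite{ms,zg}.

\begin{lemma}\label{lem:farkas}
$R$ has a fractional $H$-factor if and only if $\sum_v u(v)\ge0$ for every $H$-feasible $u$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
Let $H$ be an oriented graph on $h$ vertices, let $\delta^*$ denote either $\delta$ or $\delta^0$, and let $\alpha,\eta,\gamma>0$. Suppose that every digraph $R$ with $\delta^*(R)>\alpha|R|$ has a fractional $H$-factor. Let $n$ be sufficiently large and divisible by $h$. If $G$ is an $n$-vertex digraph with $\delta^*(G)\ge(\alpha+\eta)n$ in which any two vertices are $\gamma$-linked, then $G$ has an $H$-factor.
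\end{lemma}

\begin{proof}
We may assume that $\gamma$ is small in terms of $\eta$. Take $M$ from Lemma~\ref{lem:abs}, and apply Lemma~\ref{lem:reg} to $G-M$ with $\xi$ small in terms of $\gamma$ and $h$. Then $\delta^*(R)>\alpha r$, so $R$ has a fractional $H$-factor $f$.

For each $\phi$ in turn, choose $\lfloor(1-\xi)f(\phi)m\rfloor$ disjoint copies of $H$ on unused vertices, with each $v$ embedded in $V_{\phi(v)}$. Every $V_i$ always has at least $\xi m$ unused vertices, so Lemma~\ref{lem:reg}(b) supplies these copies. At most $2\xi n+hr^h\le3\xi n$ vertices of $G-M$ remain, and their number is divisible by $h$. They are absorbed by $M$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:char} and~\ref{thm:total}}\label{sec:total}

For a non-directed cycle $C$, let $\beta(C)$ be the value that Theorem~\ref{thm:total} claims for $\alpha(C)$.

\subsection{Mapping a cycle into $K^+$}
Deleting $\tau\ge1$ vertices from a cycle leaves $\tau$ paths, possibly empty, which we call \emph{arcs}.

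\begin{lemma}\label{lem:tau}
If $C$ is a non-directed cycle of length $\ell$ and $k$ is not critical, then $(k+1)\tau_k(C)\le\ell$.
\end{lemma}

\begin{proof}
Write $\ell=j(k+1)+r$ with $0\le r\le k$. If $j=0$ then $\tau_k(C)=0$, so let $j\ge1$. If $r=k$, then deleting every $(k+1)$th vertex gives $(k+1)\tau_k(C)\le\ell+1$, and equality is excluded.

If $r<k$, delete $j$ vertices so as to leave $j-1$ arcs on $k$ vertices, and one arc on $k+r$ vertices whose $k$th vertex is a sink of $C$. No directed path passes through a sink, so $\tau_k(C)\le j$.
\end{proof}

We use Moon's theorem~\cite{moon}: a strongly connected tournament on $k\ge3$ vertices contains $C_3,\dots,C_k$.

\begin{lemma}\label{lem:apex}
Let $C$ be a non-directed cycle of length $\ell\ge4$ with no homomorphism into the $k$-vertex tournament $K$. If $\ell$ is odd, assume that $k\ge2$. Then there are an integer $\tau\ge1$ and a random homomorphism $C\to K^+$ with load exactly $\tau$ at the apex such that:
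\begin{enumerate}[label={\rm(\roman*)}]
\item if $k$ is not critical, every vertex of $K$ has expected load at least $\tau$;
\item if $k$ is critical, then $(k+1)\tau=\ell+1$ and every vertex of $K$ has expected load at least $\tau-1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $V(K)$ with $V(T_k)$ so that the strong components of $K$ are intervals and all edges between them point forwards. Suppose that $\psi:F\to T_k$ is a homomorphism under which the preimage of each component induces a forest. For each component with more than one vertex, redefine $\psi$ by mapping this forest into a directed Hamilton cycle of the component, rotated uniformly at random. This gives a random homomorphism $F\to K$ whose expected loads are the averages of the loads of $\psi$ over the components. We call this step \emph{rotating}.

We first show that $k<\ell$. Suppose that $k\ge\ell$. If $K$ is not strongly connected, embed the acyclic digraph $C$ in $T_k$ using both the first and the last vertex. Rotating gives a homomorphism $C\to K$, a contradiction.

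So $K$ is strongly connected. By Moon's theorem, the net length $j$ of $C$ must be $1$ or $2$, and $K$ has four vertices spanning, after relabelling, the edges $12,23,34,41,13,24$. Thus $K$ contains the cycle with $j+1$ forward edges and one backward edge: use the path $123$ with the edge $13$, or the path $2413$ with the edge $23$. We obtain $C$ from this cycle by repeatedly inserting two consecutive edges of opposite directions. Every vertex of $K$ has an in- and an out-neighbour, so a homomorphism into $K$ extends at each insertion. This is again a contradiction, so $k<\ell$.

For (i), put $\tau:=\max\{\tau_k(C),1\}$, so that $(k+1)\tau\le\ell$ by Lemma~\ref{lem:tau}. Delete $\tau$ vertices so that no arc contains a directed path on $k+1$ vertices.

We can arrange that every arc has at least $k$ vertices. Indeed, if some arc has fewer, then some arc has more. Hence there is a short arc followed by zero or more arcs on exactly $k$ vertices and then by a long arc. Move the deleted vertices between these arcs one step towards the long arc. This creates no directed path on $k+1$ vertices, and we repeat until no arc is short.

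Each arc now has a surjective homomorphism onto $T_k$: layer its vertices by the longest directed path ending at them, and split layers until there are exactly $k$. Rotate, and map the deleted vertices to the apex.

For (ii), we have $k\ge2$. Delete $\tau:=\tau_k(C)$ vertices so as to leave $\tau-1$ arcs on $k$ vertices and one arc on $k-1$ vertices. Embed each of the former in $T_k$, and embed the latter in $T_k$ minus a uniformly random vertex. Again rotate, and map the deleted vertices to the apex.
\end{proof}

\subsection{Finding a fractional factor}

\begin{lemma}\label{lem:fractotal}
Let $R$ be a digraph.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $H$ satisfies Theorem~\ref{thm:char}{\rm(c)} and $\delta(R)\ge|R|$, then $R$ has a fractional $H$-factor.
\item If $C$ is a non-directed cycle of length $\ell\ge4$ and $\delta(R)\ge\beta(C)|R|$, then $R$ has a fractional $C$-factor.
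\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha:=1$ in (i), and put $\alpha:=\beta(C)$ and $H:=C$ in (ii). Let $u$ be $H$-feasible. Writing a bar for the average over $V(R)$, we must show that $\bar u\ge0$.

For as long as possible, let $x_i$ be a vertex of least weight $u$ among those adjacent to all of $x_1,\dots,x_{i-1}$. For a parameter $\theta\le0$, put
\[
c_i:=\max\{\theta-u(x_i),0\},\qquad c=c(\theta):=\sum_ic_i,\qquad g(z):=\sum_ic_i\big(e(z,x_i)-1\big).
\]
The degree condition gives $\bar g\ge(\alpha-1)c$. Our aim is to show that
\begin{equation}\label{eq:point}
g(z)\le u(z)-\theta\qquad\text{for all }z\in V(R).
\end{equation}
Fix $z$. Let $J:=\{i:c_i>0,\ e(z,x_i)=2\}$, $k:=|J|$ and $c_J:=\sum_{i\in J}c_i$. Note that $g(z)\le c_J$.

If $k=0$, take the first $i$ such that $z$ is not adjacent to $x_i$; it exists because the sequence is maximal. Then $u(x_i)\le u(z)$ and $g(z)\le-c_i\le u(x_i)-\theta$, so \eqref{eq:point} holds.

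If $k\ge1$, then $R$ contains some $K^+$ with apex $z$ and $V(K)=\{x_i:i\in J\}$. These $x_i$ have negative weights $\theta-c_i$, so $H$ has no homomorphism into $K$.

\smallskip
(i) Take $\theta=0$. Every tournament on $2^{h-1}$ vertices contains $T_h$, and hence $H$. So $k<2^{h-1}$, and $K^+$ has a fractional $H$-factor. By Lemma~\ref{lem:farkas}, $u(z)-c_J\ge0$. Thus \eqref{eq:point} holds and $\bar u\ge\bar g\ge0$.

\smallskip
(ii) By continuity there is $\theta_0\le0$ with $|\theta_0|=(\alpha-1)c(\theta_0)$. Consider any $\theta\le\theta_0$, so that $|\theta|\ge(\alpha-1)c$. Unless $k=1$ and $\ell$ is odd, we may apply Lemma~\ref{lem:apex} and take the expectation of $u(\phi)\ge0$.

If $k$ is not critical, this gives $u(z)\ge c_J$. If $k$ is critical, it gives $\tau u(z)\ge(\tau-1/k)(c_J+k|\theta|)$. In that case $\alpha-1\ge1/(k\ell)$, so $\ell|\theta|\ge c_J/k$, and therefore
\[
\tau\big(u(z)-\theta\big)\ge(\tau-1/k)c_J+\ell|\theta|\ge\tau c_J.
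\]
Either way \eqref{eq:point} holds at $z$. For even $\ell$ we take $\theta=\theta_0$ and obtain $\bar u\ge\theta_0+(\alpha-1)c=0$.

Now let $\ell$ be odd, so that $\alpha=1+1/\ell$. Choose a double edge $ab$ minimising $\theta_1:=(u(a)+u(b))/2$, and take $\theta:=\min\{\theta_0,\theta_1\}$. If $J=\{i\}$, then $u(z)+u(x_i)\ge2\theta$, which says that $u(z)-\theta\ge c_i$. So \eqref{eq:point} holds for all $z$, and if $\theta=\theta_0$ we finish as before.

Otherwise $\theta=\theta_1$. Put $\lambda:=(\ell|\theta|-c)/2\ge0$ and
\[
g'(z):=g(z)+\lambda\big(e(z,a)+e(z,b)-2\big).
\]
Then $\overline{g'}\ge(c+2\lambda)/\ell=|\theta|$. If $e(z,a)+e(z,b)\le2$, then $g'(z)\le g(z)\le u(z)-\theta$. If not, then some homomorphism from $C$ uses $z$ once and otherwise alternates between $a$ and $b$. Hence $u(z)+(\ell-1)\theta\ge0$, and so
\[
u(z)-\theta\ge\ell|\theta|=c+2\lambda\ge g'(z).
\]
Averaging gives $\bar u-\theta\ge|\theta|$, that is, $\bar u\ge0$.
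\end{proof}

\subsection{Linking pairs of vertices}
The first case of the next lemma follows the proof of~\cite[Lemma~3.3]{mt}.

\begin{lemma}\label{lem:link}
Suppose that either $H$ is acyclic and bipartite with $h\ge2$ vertices and $\alpha\ge1$, or $H$ is a non-directed cycle of odd length $h\ge5$ and $\alpha=1+1/h$. For every $\eta>0$ there is $\gamma>0$ such that, in every sufficiently large $n$-vertex digraph $G$ with $\delta(G)\ge(\alpha+\eta)n$, any two vertices are $\gamma$-linked.
\end{lemma}

\begin{proof}
Fix vertices $x,x'$. Their common out-neighbourhood and common in-neighbourhood have total size at least $2(\alpha-1+\eta)n$. Reversing all edges of $G$ and $H$ if necessary, assume that $X:=N^+(x)\cap N^+(x')$ has size at least $(\alpha-1+\eta)n$.

Apply Lemma~\ref{lem:reg} with $\xi=\eta/4$, and let $Z:=\{i:|V_i\cap X|\ge\xi m\}$. Then $|Z|>(\alpha-1)r$ and $\delta(R)>\alpha r$. In particular, every vertex of $R$ lies in a double edge.

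Let $s$ be a source of $H$. It suffices to find a homomorphism $H-s\to R$ that maps the neighbours of $s$ into $Z$. Indeed, Lemma~\ref{lem:reg}(b) then gives $\rho n^{h-1}$ embeddings of $H-s$. All but $O(n^{h-2})$ of them avoid $x$ and $x'$, and each of these extends by either vertex.

Fix a double edge $zw$ of $R$ with $z\in Z$. If $H$ is bipartite, map $H-s$ into $zw$. Otherwise we need a walk from $Z$ to $Z$ whose $h-2$ edges have prescribed directions.

Suppose that $h\ge7$. Some vertex $p$ has $e(p,z)+e(p,w)\ge3$. If $zp$ is a double edge, then one of $zwpz$ and $zpwz$ fits the prescribed directions, according to the direction of the second edge. Otherwise $wp$ is a double edge, and one of $zwpz$ and $zwzpwz$ fits, according to the direction of the third edge. Complete the walk by repeating $zwz$.

Suppose that $h=5$. Let $W$ be the set of vertices joined to $Z$ by a double edge. An edge inside $Z$ or inside $W$ may be traversed in either direction, and together with double edges it yields the required walk. So assume that both sets are independent. Then $2(r-|W|)>6r/5$, so $|W|<2r/5$. The degree of $z$ is therefore at most $r-|Z|+|W|<6r/5$, a contradiction.
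\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
(a)$\Rightarrow$(b). Let $u$ be an $H$-feasible weighting of $K^+$, and let $0<\eta<1/2$. A balanced blow-up of $K^+$ on $N$ vertices has minimum degree at least $N$. Add $2\eta N+O(1)$ vertices, each joined to all other vertices by double edges, so that the order $n$ is divisible by $h$ and the minimum degree is at least $(1+\eta)n$.

For large $N$ this digraph has an $H$-factor. The copies that avoid the new vertices have non-negative weight, and they cover all but $2h\eta N+O(1)$ vertices of the blow-up. Letting $N\to\infty$ and then $\eta\to0$ gives $\sum_vu(v)\ge0$. Now apply Lemma~\ref{lem:farkas}.

(b)$\Rightarrow$(c). A fractional $H$-factor of $T_h^+$ has total weight $(h+1)/h>1$. Hence some homomorphism avoids the apex, and $H$ is acyclic.

(c)$\Rightarrow$(a). Taking $|K|=1$ shows that $H$ is bipartite. Apply Lemmas~\ref{lem:fractotal}(i), \ref{lem:link} and~\ref{lem:transfer}.
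\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
The lower bounds were given in the introduction. The case $\ell=3$ is the result $\alpha(T_3)=4/3$ of~\cite{cdkm}. For $\ell\ge4$, apply Lemmas~\ref{lem:fractotal}(ii), \ref{lem:link} and~\ref{lem:transfer} with $\alpha=\beta(C)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:even}}\label{sec:even}

We show that every digraph $R$ with $\delta^0(R)>|R|/2$ has a fractional $C$-factor for every even cycle $C$. Directed cycles and cycles of net length two need separate arguments, and all other cases follow from the directed one. Throughout this section, walks are directed.

\subsection{Directed cycles}
We begin with a weighted lemma. The choice of vertices in the case $\ell=4$ is adapted from an argument of Kelly, K\"uhn and Osthus~\cite{kko} for finding a $C_4$ in an oriented graph.

\begin{lemma}\label{lem:kko}
Let $\ell\in\{4,6\}$, let $F$ be a digraph with no closed walk of length $\ell$, and let $\nu$ be a probability measure on $V(F)$. Put $a(v):=\nu(N^+(v))$ and $b(v):=\nu(N^-(v))$. If $F$ has a walk with $\ell-2$ edges, then it has such a walk, from $x$ to $y$ say, with
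\[
a(y)+b(x)\le1-\frac1{\ell-1}.
\]
\end{lemma}

\begin{proof}
Call walks with $\ell-2$ edges \emph{long}, and suppose that every long walk violates the inequality. For a long walk from $x$ to $y$, the sets $N^+(y)$ and $N^-(x)$ are disjoint. So the set $M(x,y)$ of vertices in neither has measure less than $1/(\ell-1)$.

Since $F$ has no double edges, every non-empty set $Y$ contains a vertex $y$ with $\nu(N^+(y)\cap Y)\le\nu(Y)/2$, and likewise for in-neighbourhoods. Also, summing over the long walks round a directed cycle shows that every directed cycle has a vertex $c$ with
\begin{equation}\label{eq:centre}
a(c)+b(c)>1-\frac1{\ell-1}.
\end{equation}

\smallskip\noindent\textbf{Case 1: $\ell=4$.}
If $F$ is acyclic, sum instead over the long subwalks of a longest directed path. Its first vertex has $b=0$ and its last has $a=0$, so some internal vertex satisfies \eqref{eq:centre}. In any case we obtain $c$ such that $X:=N^-(c)$ and $Y:=N^+(c)$ are non-empty and $\nu(X)+\nu(Y)>2/3$.

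Let $X_1$ consist of the vertices of $X$ with an out-neighbour in $X$, and $Y_1$ of the vertices of $Y$ with an in-neighbour in $Y$. No edge goes from $Y_1$ to $X$, or from $Y$ to $X_1$. If $X_1\ne\emptyset$, choose $x\in X_1$ with $\nu(N^-(x)\cap X)\le\nu(X_1)/2$; this is possible because $N^-(x)\cap X\subseteq X_1$. If $Y_1\ne\emptyset$, choose $y\in Y_1$ symmetrically.

If both sets are non-empty, then $M(x,y)$ contains $X\setminus N^-(x)$ and $Y\setminus N^+(y)$. Its measure exceeds $1/3$, a contradiction.

If exactly one is non-empty, say $X_1$, take any $y\in Y$. Then $M(x,y)\supseteq Y\cup(X_1\setminus N^-(x))$. There is also a long walk from $x$ to $c$, and $M(x,c)\supseteq X\setminus N^-(x)$. The two measures sum to at least $\nu(X)+\nu(Y)>2/3$, a contradiction.

So $X$ and $Y$ are independent. Some edge goes from $Y$ to $X$, since otherwise $M(x,y)\supseteq X\cup Y$ for all $x\in X$ and $y\in Y$. Thus $c$ lies in a directed triangle. A vertex adjacent to all three of its vertices cannot both send an edge to it and receive one from it, as this would create a $C_4$. Nor can it only send or only receive, as $X$ and $Y$ are independent. So the values of $a+b$ on the triangle sum to at most $2$. But its three long walks show that this sum exceeds $2$.

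\smallskip\noindent\textbf{Case 2: $\ell=6$.}
Now $F$ has no directed triangle, so $a(q)+b(p)\le1$ whenever $p\to q$. Suppose that there are edges $p'\to p$ and $q\to q'$ with $a(p)\ge3/5$ and $b(q)\ge3/5$. Then $N^+(p)$ meets $N^-(q)$, giving a long walk from $p'$ to $q'$ with $a(q')+b(p')\le4/5$, a contradiction.

Reversing all edges if necessary, we may therefore assume that $b(v)<3/5$ whenever $v$ has an out-neighbour. Then the last vertex of every long walk has $a>1/5$. Hence every long walk extends, and $F$ has a directed cycle. Take $c$ on this cycle satisfying \eqref{eq:centre}, and put $X:=N^-(c)$ and $Y:=N^+(c)$.

No edge goes from $Y$ to $X$, and the vertices outside $X\cup Y$ have measure less than $1/5$. Each $y\in Y$ ends a long walk, so it has an out-neighbour in $Y$. Thus the set $Y'$ of last vertices of two-edge walks in $F[Y]$ is non-empty, and it contains $N^+(y)\cap Y$ for each $y\in Y'$.

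Choose $y\in Y'$ with $\nu(N^+(y)\cap Y)\le\nu(Y)/2$, and $x\in X$ with $\nu(N^-(x)\cap X)\le\nu(X)/2$. There is a long walk from $x$ through $c$ to $y$, and $\nu(M(x,y))\ge(\nu(X)+\nu(Y))/2>2/5$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:directed}
If $\ell\ge4$ is even and $\delta^0(R)>|R|/2$, then $R$ has a fractional $C_\ell$-factor.
\end{lemma}

\begin{proof}
First let $\ell\in\{4,6\}$, and suppose that there is no fractional factor. Choose weights $f(\phi)\ge0$ on the closed walks $\phi$ of length $\ell$ so as to maximise $\sum_\phi f(\phi)$, subject to the total load at each vertex being at most $1$. Call $\phi$ a \emph{tile} if $f(\phi)>0$.

Let $w$ be an optimal solution of the dual linear program, and put $u:=\ell w-1$. Then $u\ge-1$ and $u$ is $C_\ell$-feasible. By complementary slackness, $u(\phi)=0$ for each tile, and every vertex of load less than $1$ lies in $U:=\{v:u(v)=-1\}$. In particular $U\ne\emptyset$.

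For vertices $x,y$, put
\[
g_{x,y}(z):=\mathbf 1[y\to z]+\mathbf 1[z\to x]-1.
\]
The degree condition gives $\sum_zg_{x,y}(z)>0$. Consequently,
\begin{equation}\label{eq:tiles}
\text{if $g_{x,y}\le0$ on $U$, then }\sum_\phi f(\phi)\,g_{x,y}(\phi)>0.
\end{equation}

\begin{claim}\label{clm:walk}
$R[U]$ contains a walk with $\ell-2$ edges.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose not. Then $R[U]$ is acyclic, and a longest directed path $P$ in it has $k\le\ell-2$ vertices. Let $P$ run from $x$ to $y$, and put $g:=g_{x,y}$. Then $g=-1$ on $U$, so by \eqref{eq:tiles} some tile $\phi=t_0\dots t_{\ell-1}$ has $g(\phi)>0$.

By averaging, $t_i\to x$ and $y\to t_{i+k+1}$ for some $i$, with indices modulo $\ell$. Replacing $t_{i+1},\dots,t_{i+k}$ by $P$ gives a closed walk of non-negative weight. So these $k$ vertices lie in $U$.

Let the tile have $p$ positions with $g=1$ and $q$ positions with $g=-1$. Then $p>q\ge k$, so $2k+1\le\ell$. As $\ell\in\{4,6\}$, it follows that $k+1$ divides $\ell$. A vertex $z$ with $g(z)=1$ closes $P$ into a closed walk of length $k+1$, and repeating this walk shows that $u(z)\ge k$. Hence
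\[
0=u(\phi)\ge kp-(\ell-p).
\]
Equality would put the other $\ell-p\ge p$ positions in $U$, contradicting $p>q$. So $k+1\le p<\ell/(k+1)$, which forces $\ell=6$, $k=1$, $p=2$ and $q=1$.

Write $v:=x=y$, and relabel so that $t_0\in U$. Then $t_1,\dots,t_5$ lie outside $U$ and are adjacent to $v$, and their weights sum to $1$. Exactly two of these five positions are \emph{double}, meaning joined to $v$ by a double edge.

For $i\in\{1,2,3\}$ we cannot have $t_i\to v\to t_{i+2}$, since replacing $t_{i+1}$ by $v$ would give negative weight. Hence each of the sequences $t_1,t_3,t_5$ and $t_2,t_4$ contains exactly one double position. The earlier terms of each sequence are out-neighbours of $v$, and the later terms are in-neighbours.

It follows that there are $j\in\{1,2,3\}$ with $v\to t_j$ and $t_{j+2}\to v$, and a double position $d\notin\{j,j+1,j+2\}$. Indeed, take $j=2$ if $t_1$ or $t_5$ is double. If $t_3$ is double, take $j=1$ or $j=3$ according as $t_4$ or $t_2$ is double. The closed walk $v\,t_d\,v\,t_j\,t_{j+1}\,t_{j+2}$ omits one position $t$ among $t_1,\dots,t_5$. Its weight is $-1-u(t)<0$, a contradiction.
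\end{proof}

Call a tile \emph{special} if one position has weight $\ell-1$ and all the others lie in $U$. Consider any walk with $\ell-2$ edges in $R[U]$, from $x$ to $y$. If $g_{x,y}(z)=1$ then $u(z)\ge\ell-1$, so every tile containing $z$ is special. Thus $g_{x,y}\le0$ on $U$ and at all positions of non-special tiles. By \eqref{eq:tiles}, the special tiles have positive total weight $\sigma$.

Let $\nu$ be the total load that the special tiles place on $U$, divided by $(\ell-1)\sigma$. This is a probability measure on $U$ which does not depend on the walk. Now \eqref{eq:tiles} gives
\[
0<\sigma+(\ell-1)\sigma\big(\nu(N^+(y)\cap U)+\nu(N^-(x)\cap U)-1\big).
\]
But $R[U]$ has no closed walk of length $\ell$, so this contradicts Claim~\ref{clm:walk} and Lemma~\ref{lem:kko}. The cases $\ell=4$ and $\ell=6$ follow.

For $\ell\ge8$ we use induction. Let $u$ be $C_\ell$-feasible. For $j\in\{4,\ell-4\}$, let $f_j$ be a fractional $C_j$-factor, and let $u_j(v)$ be the least weight of a closed walk of length $j$ through $v$. Then
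\[
\sum_vu_j(v)=\sum_\phi f_j(\phi)\,u_j(\phi)\le\sum_\phi f_j(\phi)\,j\,u(\phi)=j\sum_vu(v).
\]
Concatenating two closed walks at $v$ shows that $u_4(v)+u_{\ell-4}(v)\ge0$. Hence $\sum_vu(v)\ge0$, and Lemma~\ref{lem:farkas} applies.
\end{proof}

\subsection{Cycles of net length two}

\begin{lemma}\label{lem:two}
If $C$ has net length $2$ and $\delta^0(R)>|R|/2$, then $R$ has a fractional $C$-factor.
\end{lemma}

\begin{proof}
Let $\ell:=|C|$, which is even. If $\ell\in\{4,6\}$ then $\ell+1$ is prime, so $\beta(C)=1$ and Lemma~\ref{lem:fractotal}(ii) applies. So assume that $\ell\ge8$, and put $k:=\ell/2-1$.

A fractional factor of a balanced blow-up of $R$ projects to one of $R$, so we may assume that $\ell$ divides $n:=|R|$. Suppose for a contradiction that $u$ is $C$-feasible and $\sum_vu(v)<0$.

\smallskip\noindent\textbf{Step 1: choosing four sets.}
List $V:=V(R)$ as $v_1,\dots,v_n$ in non-decreasing order of weight. For $i\le n/2$ put $\pi_i:=u(v_i)+u(v_{n+1-i})$. Let $\pi_p=-\Delta<0$ be the least of these numbers.

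There is an $s\le\min\{p,n/\ell\}$ with $\pi_s<k\Delta$. If $p\le n/\ell$, take $s=p$. Otherwise, the absence of such an $s$ would give $\sum_i\pi_i\ge k\Delta n/\ell-\Delta(n/2-n/\ell)=0$. Define
\[
S:=\{v_i:i\le s\},\quad A:=\{v_i:i\le p\},\quad B:=\{v_i:i\le n+1-p\},\quad D:=\{v_i:i>n+1-s\}.
\]
Then $S\subseteq A\subseteq B\subseteq V\setminus D$, $|D|=s-1$, $|V\setminus B|=p-1$ and $|B|>n/2$. In particular, every vertex has an out-neighbour in $B$.

Suppose that $R[A]$ has a sink $y$, and that $x$ is a source of $R[A]$. Then $N^+(y)$ and $N^-(x)$ both avoid $A$, so they share more than $p$ vertices, one of which lies in $B$. If $R[A]$ has no sink, reverse all edges of $R$ and $C$, so that $R[A]$ has no source.

In either case, every vertex of $A$ has an in-neighbour in $B^*:=A\cup(B\cap N^+(A))$, where $N^+(A)$ is the set of vertices with an in-neighbour in $A$. So every $x\in B^*$ has a \emph{tail}: an infinite walk $\dots\to x_2\to x_1\to x$ in $B$ with no two consecutive vertices outside $A$.

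\smallskip\noindent\textbf{Step 2: three ways to delete a vertex of $C$.}
Traverse $C$ periodically, indexing by $\mathbb Z$, in the direction in which most edges point. Let the height $h(i)$ rise by $1$ along forward edges and fall by $1$ along backward edges, so that $h(i+\ell)=h(i)+2$.

Let $\sigma_j$ be the least index of height $j$. Then $\sigma_{j+2}=\sigma_j+\ell$, so we may fix $j$ with $\sigma_{j+1}\ge\sigma_j+2$. Deleting a vertex $z$ of $C$ leaves a path on the $\ell-1$ indices preceding that of $z$. After shifting heights, we obtain the following three paths.
\begin{itemize}
\item $P^0$, by deleting index $\sigma_j$. It runs from height $-2$ to height $0$, never exceeds height $0$, and both ends send an edge to $z$.
\item $P^+$ and $P^-$, by deleting index $\sigma_{j+1}-1$ or $\sigma_{j+2}-1$ respectively. Each runs from height $0$ to height $0$ and never exceeds height $1$. Its last vertex sends an edge to $z$, and its first vertex receives one from $z$. The path $P^+$ reaches height $1$ (at index $\sigma_j$), and $P^-$ reaches height $-1$ (at index $\sigma_j+1$).
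\end{itemize}

Call two in- or out-neighbourhoods \emph{separated} if their intersection lies in $D$. Neighbourhoods have more than $n/2$ elements, so fewer than $s$ vertices lie outside two separated ones. Moreover, no three are pairwise separated, as this would give $3n/2<n+2|D|$, whereas $|D|<n/8$.

\begin{claim}\label{clm:sep}
Let $x,m,y\in B^*$, not necessarily distinct. Suppose that at most one of these three terms lies outside $A$, and that at least one lies in $S$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $x\to m\to y$, then $N^+(x)$ and $N^+(y)$ are separated.
\item If $x\to m$ and $y\to m$, then $N^+(x)$ and $N^-(y)$ are separated.
\item If $m\to x$ and $m\to y$, and each of $x,y$ lies in $A$ or has an out-neighbour in $A$, then $N^+(x)$ and $N^-(y)$ are separated.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
For (a), map heights $0,-1,-2$ of $P^0$ to $y,m,x$, and map the lower heights along a tail of $x$.

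For (b), map height $1$ of $P^+$ to $m$, and split $P^+$ at one vertex of height $1$. In the first part, map heights $0,-1,\dots$ to $y$ and along its tail. In the second part do the same with $x$.

For (c), map heights $-1,-2,\dots$ of $P^-$ to $m$ and along its tail, and split $P^-$ at one vertex of height $-1$. In the first part, map height $0$ to $y$, and map height $1$ to an out-neighbour of $y$ in $B$, chosen in $A$ if $y\notin A$. In the second part do the same with $x$.

In each case the image lies in $B$ and contains $x$, $m$ and $y$. No two consecutive vertices are mapped outside $A$, and at least one end is mapped into $A$. So at least $k+1$ of the $2k+1$ vertices are mapped into $A$, one of them into $S$. The weight of the path is therefore at most $u(v_s)+k\pi_p$.

A vertex outside $D$ lying in both neighbourhoods would complete this to a homomorphism from $C$ of weight at most $\pi_s-k\Delta<0$. This contradicts feasibility.
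\end{proof}

\noindent\textbf{Step 3: the contradiction.}
We draw two consequences from Claim~\ref{clm:sep}.
\begin{enumerate}[label={\rm(\roman*)}]
\item \emph{If $x\in A$ lies in $S$ or is adjacent to a vertex of $S$, then fewer than $s$ vertices are non-adjacent to $x$.}

Indeed, (b) or (c) with $y=x$ shows that $N^+(x)$ and $N^-(x)$ are separated. If $x\in S$, we take for $m$ any out-neighbour of $x$ in $B$.

\item \emph{If $x\to y$ is an edge of $R[A]$ with an end in $S$, then no $w\in B$ satisfies $y\to w\to x$ or $x\to w\to y$.}

In the first case, (a) makes $N^+(x),N^+(y),N^+(w)$ pairwise separated. In the second, (a), (b) and (c) make $N^+(x),N^+(y),N^-(w)$ pairwise separated.
\end{enumerate}
As $|S|=s$, (i) gives an edge $a\to b$ inside $S$. By (ii), $N^+(b)\cap N^-(a)\subseteq V\setminus B$, so fewer than $p=|A|$ vertices lie outside $N^+(b)\cup N^-(a)$. Hence this edge extends to a walk $x\to m\to y$ in $A$ with $m\in S$.

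Let $w\in B$. If $w\to m$, then (ii) shows that $w\notin N^+(x)\cup N^+(y)$. By (a), there are fewer than $s$ such vertices.

If $m\to w$, then (ii) shows that $w\notin N^-(x)\cup N^-(y)$, while (a) shows that $w\notin N^+(x)\cap N^+(y)$. So $w$ is non-adjacent to $x$ or to $y$.

Every remaining $w$ is non-adjacent to $m$. By (i) we conclude that $|B|<4s\le4n/\ell\le n/2$, a contradiction.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $\ell:=|C|$, and let $R$ satisfy $\delta^0(R)>|R|/2$. The net length of $C$ is even. If it is $2$, then $R$ has a fractional $C$-factor by Lemma~\ref{lem:two}. Otherwise $C$ has a homomorphism into $C_j$ for some even $j\ge4$. Averaging over its rotations turns the fractional $C_j$-factor of Lemma~\ref{lem:directed} into a fractional $C$-factor.

By Lemma~\ref{lem:transfer}, it remains to link any two vertices $x,x'$ of $G$. We argue as in~\cite[Lemma~4.7]{mt}. Any two in- or out-neighbourhoods in $G$ share at least $2\eta n$ vertices. Write $C=z_0z_1\dots z_{\ell-1}$. Embed $z_1$ and $z_{\ell-1}$ in the appropriate common neighbourhoods of $x$ and $x'$, and then embed $z_2,\dots,z_{\ell-2}$ in order.

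Each vertex is constrained by at most two neighbourhoods, so it has at least $\eta n$ choices. Either $x$ or $x'$ can then play the role of $z_0$. Thus $x$ and $x'$ are $\gamma$-linked with $\gamma=\eta^{\ell-1}/(\ell-1)!$.
\end{proof}

\section{Proof of the El-Zahar-type result}\label{sec:ez}

We need three results of Molla and Treglown: Theorem~1.7 and Lemmas~4.2 and~4.5 of~\cite{mt}, respectively. The last of them builds on~\cite{af,dkmot}.

\begin{lemma}[\cite{mt}]\label{lem:mt}
Let $\eta>0$, let $G$ be an $n$-vertex digraph, and let $\mathcal D$ be a collection of $q$ cycles.
\begin{enumerate}[label={\rm(\alph*)}]
\item Suppose that $n\ge n_0(\eta)$, that $\mathcal D$ has total length $n$, and that $\delta^0(G)\ge(n+q)/2+\eta n$. Then $G$ contains disjoint copies of the cycles in $\mathcal D$.
\item Let $L,\gamma>0$ and $n\ge n_0(L,\eta,\gamma)$. Suppose that the cycles in $\mathcal D$ have length at most $L$ and total length at most $(1-\gamma)n$, and that $\delta^0(G)\ge(n+q)/2+\eta n$. Then $G$ contains disjoint copies of them whose deletion leaves a digraph $G'$ with $\delta^0(G')\ge(1/2+\eta/3)|G'|$.
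\item There is an $L=L(\eta)$ with the following property. If the cycles in $\mathcal D$ have length at least $L$ and total length $n$, and $\delta^0(G)\ge(1/2+\eta)n$, then $G$ contains disjoint copies of them.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ez}]
Assume that $\eta<1/2$, and let $L:=L(\eta/5)$ be given by Lemma~\ref{lem:mt}(c). Let $\mathcal O$ consist of the odd cycles $D_i$ of length at most $L$, and let $\mathcal E$ consist of all the other $D_i$.

In an $N$-vertex digraph of semi-degree at least $(1/2+\varepsilon)N$, any two neighbourhoods share at least $2\varepsilon N$ vertices. So any cycles of total length at most $\varepsilon N$ can be embedded disjointly by the greedy algorithm.

\smallskip\noindent\textbf{Case 1: $\mathcal E$ has total length at most $\eta n/4$.}
Embed $\mathcal E$ greedily. The remaining digraph has semi-degree at least $(n+t)/2+3\eta n/4$. As $|\mathcal O|\le t$, Lemma~\ref{lem:mt}(a) covers it with $\mathcal O$.

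\smallskip\noindent\textbf{Case 2: $\mathcal E$ has total length $n'>\eta n/4$.}
Embed $\mathcal O$ by Lemma~\ref{lem:mt}(b). This leaves a digraph $G'$ on $n'$ vertices with $\delta^0(G')\ge(1/2+\eta/3)n'$.

Split $\mathcal E$ into at most $N:=2^{L+1}$ classes: one for each isomorphism type of even cycle of length at most $L$, and one for all cycles longer than $L$. Greedily embed every class of total length less than $\eta n'/(20N)$. This uses at most $\eta n'/20$ vertices, so the remaining digraph $G''$ has $\delta^0(G'')\ge(1/2+\eta/4)|G''|$.

Partition $V(G'')$ uniformly at random into parts whose sizes are the total lengths of the remaining classes. There are boundedly many parts, each of size linear in $n$. By the Chernoff bound for the hypergeometric distribution, with high probability each part $X$ satisfies $\delta^0(G[X])\ge(1/2+\eta/5)|X|$.

Apply Lemma~\ref{lem:mt}(c) to the part assigned to the long cycles, if there is one, and apply Theorem~\ref{thm:even} to each other part. The number of cycle types involved is bounded in terms of $\eta$, so $n_0$ depends only on $\eta$.
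\end{proof}

\section{Open problems}\label{sec:open}

Our results are asymptotic, and we have not determined the exact thresholds. The term $\eta n$ in Theorem~\ref{thm:ez} cannot simply be deleted: DeBiasio and Molla~\cite{dm} showed that the semi-degree threshold for an anti-directed Hamilton cycle is $n/2+1$ for large even $n$.

\begin{question}
Can $\eta n$ in Theorem~\ref{thm:ez} be replaced by an absolute constant? Can it be replaced by $1$?
\end{question}

For a single cycle and large $n$, the answer is yes by~\cite{dkmot}.

Theorem~\ref{thm:char} decides whether $\alpha(H)\le1$, and Theorem~\ref{thm:total} completes the evaluation of $\alpha$ on cycles. A full digraph version of the K\"uhn--Osthus theorem remains open, and the following case may be within reach.

\begin{question}
What is $\alpha(H)$ when $H$ is an acyclic orientation of a bipartite graph?
\end{question}

\end{document}
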